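\documentclass[12pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\g{\mathfrak g}
\def\E{\mathcal E}
\def\O{\mathcal O}
\def\p{\partial}
\def\La{\Lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ker}{Ker}

\title[Linearized measurements of Yang--Mills--Higgs fields]{Linearized measurements do not determine Yang--Mills--Higgs fields in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a negative answer to the inverse problem for the linearized Yang--Mills--Higgs system in $\R^{1+3}$. For the structure group and Higgs representation of the Standard Model, and for pure Yang--Mills theory with any compact connected non-abelian group, we construct two smooth solutions of the field equations that coincide near an observer and have exactly the same linear response there, but are not gauge equivalent in the observer's causal diamond. The known recovery theorems therefore cannot do without the non-linear interaction of waves.
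\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and overview}

The purpose of this paper is to decide whether linear waves suffice to recover a gauge field from local measurements. Chen, Lassas, Oksanen and Paternain \cite{CLOP2,CLOP3} proved that an observer who creates and records waves in a thin tube can determine a Yang--Mills or Yang--Mills--Higgs field in the causal diamond spanned by the tube. Their proofs use the third derivative of the source-to-solution map, and they list the problem for the first derivative as open. We show that the first derivative does not determine the field.

\subsection{The Yang--Mills--Higgs equations}

Let $G$ be a compact connected Lie group with Lie algebra $\g$, and let $\rho$ be a unitary representation of $G$ on $\mathcal W$. Fix an invariant inner product on $\g$. A Yang--Mills--Higgs field on $\R^{1+3}$, with signature $(-,+,+,+)$, consists of a $\g$-valued $1$-form $A$ and a $\mathcal W$-valued function $\Phi$ satisfying
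\begin{equation}\label{ymh}
D_A^*F_A+\mathbb J_\rho(d_A\Phi,\Phi)=0,\qquad d_A^*d_A\Phi+(|\Phi|^2-1)\Phi=0.
\end{equation}
Here $F_A=dA+\frac12[A,A]$, the operators $D_A$ and $d_A$ are the covariant derivatives, and $\langle\mathbb J_\rho(v,w),X\rangle=\Re\langle v,\rho_*(X)w\rangle$ for $X\in\g$. The case $\mathcal W=\{0\}$ is pure Yang--Mills theory. The norm $|F_A|$, computed with the Euclidean metric of $\R^4$, is gauge invariant.

\subsection{The inverse problem}

We use the geometry of \cite{CLOP3}. For $0<\varepsilon_0<1$ put
\[
\D=\{(t,\mathbf x):|t|+|\mathbf x|\le1\},\qquad \mho=\{(t,\mathbf x)\in\operatorname{int}\D:|\mathbf x|<\varepsilon_0\},
\]
and let $\p^-\D$ be the past boundary of $\D$. The linearized data set $\mathcal D'_{(A,\Phi)}$ consists of the restrictions to $\mho$ of all $(W,\Upsilon)\in C^\infty(\D)$ that vanish near $\p^-\D$ and solve the linearization of \eqref{ymh} at $(A,\Phi)$ in $\D\setminus\mho$. Thus arbitrary sources are allowed in $\mho$, in both equations. The question is whether $(A,\Phi)|_\mho$ and $\mathcal D'_{(A,\Phi)}$ determine $(A,\Phi)$ in $\D$ up to gauge.

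\begin{theorem}\label{main}
Suppose that the Lie algebra $\Ker\rho_*$ is not abelian. Let $\Phi\in\mathcal W$ be zero or a unit vector, and let $z_*\in\D$ be a point with $|\mathbf x|>\varepsilon_0$. Then there are smooth Yang--Mills--Higgs fields $(A_1,\Phi)$ and $(A_2,\Phi)$ in $\D$ such that
\[
A_1=A_2=0\ \text{ in }\mho,\qquad \mathcal D'_{(A_1,\Phi)}=\mathcal D'_{(A_2,\Phi)},\qquad |F_{A_1}(z_*)|\ne|F_{A_2}(z_*)|.
\]
In particular the two fields are not gauge equivalent. The connections can be taken arbitrarily small in any given $C^k$ norm.
\end{theorem}

\begin{remark}
In the Standard Model $G=SU(3)\times SU(2)\times U(1)$ and $\Ker\rho_*=\mathfrak{su}(3)$. Both Theorem \ref{main} and the recovery theorem of \cite{CLOP3} apply, so the two fields are distinguished by their non-linear response and not by their linear response. Theorem \ref{main} also covers pure Yang--Mills theory for every non-abelian $G$. It does not cover the electroweak model by itself, and we do not include fermions.
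\end{remark}

We prove more: the observer may occupy a half-space. Write points as $z=(y,x)$, where $y=(t,x^1,x^2)$ and $x=x^3$. Put $\Omega=(-1,1)^4$ and
\[
\O_b=\{|t|+|\mathbf x|<\tfrac12+b,\ x<b\},\qquad 0\le b\le\tfrac14.
\]
For a connection $A$ vanishing in $\O_b$, let $K_AM$ be the linearized curvature in $\O_b$ generated by the current $d^*M$, where $M$ is a $2$-form supported in $\O_b$. The precise definition is \eqref{defK}.

\begin{theorem}\label{half}
Let $\g$ be a compact simple Lie algebra, and let $z_*$ satisfy $|t|+|\mathbf x|<\frac12$ and $x>0$. There are smooth solutions $A_1,A_2$ of $D_A^*F_A=0$ in $\Omega$, vanishing for $x\le0$ and arbitrarily small in any given $C^k$ norm, such that $K_{A_1}=K_{A_2}$ on $\O_0$ and $|F_{A_1}(z_*)|\ne|F_{A_2}(z_*)|$.
\end{theorem}

\subsection{Outline of the proof}

We start from two approximate solutions with almost the same response, and remove the errors by adding waves in thin layers that accumulate at $x=0$.
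\begin{itemize}
\item The error in the field equations is cancelled by the mean colour current of rapid waves travelling parallel to the layers. A Carleman estimate shows that these currents are sufficient.
\item The difference of the two responses is a smooth causal kernel. It could be cancelled by a device on a hyperplane $x=a$ that reads an incoming wave at one point and emits a current at a later point.
\item We build such a device from solutions of the field equations. Its basic unit, a \emph{circuit}, consists of ten beams. Three of them convert a slow wave into a fast one, two pairs deflect the fast wave, and the last three convert it back. Nine beams are added to both connections. The tenth is added with opposite signs and encodes the error.
\item Crossing beams normally reflect waves of their own frequency, which would create a much rougher error. We arrange the beams so that this happens at no order of perturbation theory. The new error is then as smooth as the old one, and the correction can be repeated until the error is below any power of the frequency. This gives convergence in $C^\infty$.
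\end{itemize}

\subsection{Comparison with existing literature}

Recovery by multiple linearization goes back to Kurylev, Lassas and Uhlmann \cite{KLU}. It was developed for connections and gauge theories in \cite{CLOP1,CLOP2,CLOP3,CLOP4,OZ}, and for the Einstein equations in \cite{KLOU}, where the linearized problem is also described as open.

For linear wave equations, time-independent connections are determined by local data \cite{KOP}. The proof rests on Tataru's unique continuation theorem \cite{Ta}. Positive results for time-dependent coefficients, such as \cite{AFO,FOS,ORS}, use measurements that surround the unknown region. Counterexamples to the recovery of a Lorentzian metric, with no field equation imposed, are given in \cite{OS}.

Our coefficients must solve an autonomous equation. Theorem \ref{main} therefore contains a failure of unique continuation for \eqref{ymh} from $\mho$ to $\D$. The classical counterexamples of Alinhac and Baouendi \cite{Al,AB} use a potential that is chosen together with the solution, and M\'etivier's non-linear examples \cite{Me} are not wave equations. See \cite{GS,LL} for discussions of this difficulty.

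Several ingredients come from elsewhere. Cancelling an error by the mean of rapid oscillations is the method of convex integration \cite{Na,DS}; it is applied to weak solutions of semilinear wave equations in \cite{QZ}. The mean current is the analogue of the null dust produced by gravitational waves \cite{CB,HL}. Coupling Carleman estimates for a wave equation and a transport equation follows \cite{Alex,IK}. Hiding an object behind sensors and sources is the idea of active cloaking \cite{Mi}, and reflection by crossing beams is known in optics as phase conjugation \cite{He}. The production of a transversal wave from three nearly parallel ones is taken from \cite{CLOP1,CLOP2}.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{s:pre} fixes notation and records the geometric optics that we need.
\item Section \ref{s:field} corrects the field equations.
\item Section \ref{s:plane} represents the difference of two responses by a kernel on a hyperplane.
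\item Section \ref{s:circ} introduces circuits and computes their effect on linear waves.
\item Section \ref{s:end} carries out the iteration and proves the two theorems.
\end{itemize}

\section{Linear waves and geometric optics}\label{s:pre}

\subsection{Conventions}

Until Section \ref{s:last}, $\g$ is compact and simple. Vectors and covectors are identified by the Minkowski product $k\cdot k'$. We write $k^2=k\cdot k$ and $\Box=\p^\alpha\p_\alpha$, while $|k|$ is the Euclidean norm. A vector or form is \emph{tangential} if it has no $x$-component, and $k^T$ is the tangential part of $k$. All estimates are on bounded sets.

All objects depend on a parameter $\La$ that runs through a sequence tending to infinity. We write $X\lesssim Y$ if $X\le C_\epsilon\La^\epsilon Y$ for every $\epsilon>0$, and $X\ll Y$ if $X\lesssim\La^{-\epsilon}Y$ for some $\epsilon>0$. After passing to a subsequence, either $X\lesssim Y$ or $Y\ll X$. Layers have width $\theta$, a fixed positive multiple of $(\log\log\La)^{-2}$. Thus
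\begin{equation}\label{theta}
\exp(\theta^{-C})\lesssim1\quad\text{for every }C.
\end{equation}
Cut-off functions vary on the scale of a power of $\theta$ unless we say otherwise.

A function $u$ is \emph{$(\mu,Q)$-smooth of size $\delta$} if $|\p_y^\alpha\p_x^ju|\lesssim\delta\mu^{|\alpha|}Q^j$ for all $\alpha,j$. If $Q=\mu$ we say \emph{$\mu$-smooth}. The numbers $\mu,Q,\delta$ are powers of $\La$, and the size is omitted when it does not matter. By interpolation, the size can be replaced by any power of $\La$ that bounds $|u|$. A function is \emph{temperate} if it is $\mu$-smooth for some $\mu$, and \emph{negligible} if all its derivatives are $O(\La^{-n})$ for all $n$. A connection is \emph{$\La$-regular} if it is supported in $2\Omega$, bounded in $C^{10}$, and $\|A\|_{C^{10+j}}\lesssim\La^j$ for all $j$.

Suppose a construction gives an error $O(\La^{-n})$ for each $n$, and the exponents in its other bounds do not depend on $n$. Letting $n$ grow slowly with $\La$ then gives a negligible error. We use this diagonal argument without further comment. For example, the Fourier series of a compactly supported $\mu$-smooth function can be truncated at frequencies $\lesssim\mu$ with negligible error.

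\subsection{The linearized equation}

Put $\E(A)=D_A^*F_A$, so that $\E(A)_\beta=-D^\alpha F_{\alpha\beta}$ and $\dv_A\E(A)=0$. The linearization $L_A$ of $\E$ is formally symmetric, and
\begin{equation}\label{defP}
L_A=P_A+D_A\dv_A,\qquad (P_AW)_\beta=-D^\alpha D_\alpha W_\beta+2[F_{\alpha\beta},W^\alpha].
\end{equation}
Let $G_A$ and $G_A'$ be the retarded and advanced inverses of $P_A$. If $A$ is $\La$-regular and $\mu\ge\La$, the energy estimate shows that they preserve $\mu$-smoothness and multiply the size by at most $\mu^C$.

If $\E(A)=0$, then $\dv_AL_A=0$ and $L_AD_A=0$. Hence $\dv_A$ and $D_A$ intertwine $P_A$ with the scalar operator $-D^\alpha D_\alpha$. For fields supported in the future of a compact set it follows that
\begin{equation}\label{ward}
L_AG_AJ=J\ \text{ if }\dv_AJ=0,\qquad G_AL_AW=W+D_A\alpha\ \text{ for some }\alpha.
\end{equation}
For such fields, integration in $t$ writes a closed form as an exact form, and a divergence-free current as $d^*M$. These operations are causal and do not enlarge supports in $x$. If $\E(A)$ is only negligible, the identities hold on temperate fields modulo negligible terms. By causality, it is enough that $\E(A)$ be negligible in a diamond containing the sources and the points of observation.

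For $A$ supported in $x\ge b$ we define
\begin{equation}\label{defK}
K_A=d\,G_A\,d^*\quad\text{on }\O_b.
\end{equation}
For an operator $e$, let $\|e\|_b$ be the supremum of $|\langle M',eM\rangle|$ over $M,M'\in C_0^\infty(\O_b)$ of $H^1$ norm at most one. For connections bounded in $C^1$, the energy estimate gives
\begin{equation}\label{cont}
\|K_A-K_B\|_b\le C\|A-B\|_{C^1}.
\end{equation}

\subsection{Packets and beams}

Let $1\le\mu\le Q$. A \emph{packet of frequency $k$} is a field $e^{ik\cdot z}a(z)$, where $a$ is $(\mu,Q)$-smooth and $|k|$ is bounded by a power of $\La$. We call $k$ \emph{resonant} if
\[
|k^2|\lesssim|k|\mu+|k_x|Q+Q^2,
\]
and \emph{non-resonant} if the right-hand side is $\ll|k^2|$. Let $k_*$ be the null vector with the same spatial part and time orientation as $k$.

\begin{lemma}\label{packet}
Let $u$ be a compactly supported packet of frequency $k$. Modulo a negligible term, $G_0u$ is a packet of frequency $k$ with the following support.
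\begin{itemize}
\item[(i)] If $k$ is non-resonant, it is supported in $\supp u$.
\item[(ii)] If $k$ is resonant and $|k|\gg Q^2$, it is supported on the future light rays from $\supp u$ parallel to $k_*$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $G_0$ commutes with $\p-ik$, so $G_0u$ is a packet. We have $-e^{-ik\cdot z}\Box e^{ik\cdot z}=k^2-2ik\cdot\p-\Box$. In case (i) this is inverted by an asymptotic Neumann series of differential operators. In case (ii), $|k-k_*|\lesssim Q$, so $u=e^{ik_*\cdot z}a$ with $a$ being $Q$-smooth. Solve $-2ik_*\cdot\p b_0=a$ and $-2ik_*\cdot\p b_{j+1}=\Box b_j$ forward in time. Each step gains $Q^2/|k|$. In both cases the energy estimate identifies the asymptotic solution with $G_0u$.
\end{proof}

\begin{lemma}\label{beam}
Let $\xi$ be tangential and null with $|\xi|\gg Q^2$, and let $n$ be a spatial unit vector orthogonal to $\xi$. Let $a_0$ be $(\mu,Q)$-smooth of size one with $\xi\cdot\p a_0=0$. Then there is a packet $v$ of frequency $\xi$, supported in $\supp a_0$, such that $L_0v$ is negligible. Its amplitude is $a_0n$ plus a term of size $Q^2/|\xi|$.
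\end{lemma}

\begin{proof}
Solve $-2i\xi\cdot\p a_{j+1}=\Box a_j$ with $a_{j+1}=0$ at $t=0$, and put $\psi\sim e^{i\xi\cdot y}\sum a_j$. Then $\Box\psi$ is negligible. The form $(\p_t\psi)n+(n\cdot\p\psi)dt$ is divergence free, and we divide it by $i\xi_t$.
\end{proof}

We call $\Re v$ a \emph{beam} with carrier $\xi$, polarization $n$ and amplitude $a_0$. Beams are always multiplied by a cut-off that is supported in $\frac32\Omega$ and equals one on $\Omega$.

\begin{lemma}\label{reflect}
If $A$ is $\La$-regular and supported in $x\ge b$, then the kernel of $G_A-G_0$ is $\La^{10}$-smooth where both points satisfy $x\le b-\theta$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off supported in $x<b$. By Fourier series it suffices to show that all derivatives of $\chi(G_A-G_0)(\chi e^{ik\cdot z})$ are $O(|k|^{-\infty})$, uniformly for $|k|\ge\La^{10}$. Apply the constructions of Lemma \ref{packet} to $P_A$. Each derivative of a coefficient costs $\lesssim|k|^{1/10}$.

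If $|k^2|\ge|k|^{6/5}$, the Neumann series gains a power of $|k|$ at each step, and it only sees $\supp\chi$, where $A=0$. Otherwise $|k-k_*|\le|k|^{1/5}$. We then solve transport equations with the operator $k_*\cdot D_A$, gaining $|k|^{-3/5}$ at each step. A straight ray from $\supp\chi$ that enters $x\ge b$ does not return. Hence the amplitudes in $x<b$ do not depend on $A$.
\end{proof}

\section{Correction of the field equations}\label{s:field}

\begin{proposition}\label{field}
Let $A$ be $\La$-regular and supported in $x\ge b$, where $\theta\le b\le\frac14$. Suppose that $\|\E(A)\|_{C^0(\Omega)}\le\delta=\La^{-E}$, where $E$ exceeds an absolute constant. Then there is $V$, which is $\La^2$-smooth of size $\delta^{1/4}$ and supported in $\frac32\Omega\cap\{x\ge b-\theta\}$, such that $\E(A+V)$ is negligible in $\Omega$.
\end{proposition}

\subsection{A Carleman estimate}

For $Y\in C_0^\infty(3\Omega)$ let $\hat Y(\eta,x)$, $\eta\in\mathbb Z^3$, be its Fourier coefficients in $y$. Let $\Pi$ be the projection on the spacelike modes, that is, on $\eta^2\ge1$. For $0\le a\le1$ put
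\[
r=x-a,\qquad\phi=r+1000r^2+\tfrac12r^3t^2.
\]

\begin{lemma}\label{carl}
For large $\tau$, with $L^2$ norms taken over $x>a$,
\begin{gather*}
\tau\|e^{\tau\phi}r^{3/2}(Y,\p Y)\|^2\le C\|e^{\tau\phi}\Box Y\|^2+C\tau\sum_{\eta^2\ge1}\eta^2|\hat Y(\eta,a)|^2,\\
\tau\|e^{\tau\phi}r^{3/2}Y\|\le\|e^{\tau\phi}r^{3/2}\p_xY\|.
\end{gather*}
\end{lemma}

\begin{proof}
The second estimate follows by integrating $e^{2\tau\phi}r^3\p_x(Y^2)$ by parts, since $\phi_x\ge1$. For the first, put $v=e^{\tau\phi}Y$ and $q=\Box\phi+r^3$. Then $e^{\tau\phi}\Box Y=S_1v+S_2v+\tau r^3v$, where
\[
S_1=\Box+\tau^2(\nabla\phi)^2,\qquad S_2=-2\tau\nabla\phi\cdot\nabla-\tau q.
\]
Let $H(X)=\nabla^2\phi(X,X)+\frac12r^3X^2$. Integration by parts gives
\begin{align*}
\int S_1v\,S_2v={}&2\tau\int H(\nabla v)+\Big(\tau^2\big(H(\nabla\phi)-r^3(\nabla\phi)^2\big)-\tfrac14\Box q\Big)v^2\\
&+\tau\int_{x=a}v_x^2+\tau^2v^2+qvv_x-\tfrac12q_xv^2-(\nabla^Tv)^2.
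\end{align*}
For $r,|t|\le3$ the mixed term in $H(\nabla v)$ is at most $6r^2|tv_tv_x|\le\frac14r^3v_t^2+972v_x^2$. Hence
\[
H(\nabla v)\ge1000v_x^2+\tfrac14r^3|\p v|^2,\qquad H(\nabla\phi)-r^3(\nabla\phi)^2\ge973\phi_x^2.
\]
The first four boundary terms have a non-negative sum for large $\tau$. The last is handled by Parseval's formula, as $v=Y$ on $x=a$.
\end{proof}

\subsection{The linear correction}

\begin{lemma}\label{lin}
There is an absolute $c>0$ with the following property. Let $\La\le\La_1\le\La^2$, $0<\epsilon<1$ and $N=\La^{1/100}$. Let $A$ be $\La_1$-regular and supported in $x\ge b\ge10\theta$. Suppose that $f=\E(A)^T$ satisfies $\|f\|_{H^{-2}(\Omega)}\lesssim\delta$, where $\delta$ is a power of $\La$. Then
\[
\Big\|f+(L_Aw)^T+\sum_{j\le N}q_j\ell_j\Big\|_{H^{-2}(\Omega)}\lesssim\delta\La^{-c}.
\]
Here $w$ is $\La_1\La^{2\epsilon}$-smooth of size $\delta\La^C$, with $C$ absolute, and is supported in $\frac32\Omega\cap\{x\ge b-10\theta\}$. The $\ell_j$ are tangential null vectors with time component one. The $\g$-valued functions $q_j$ are $N$-smooth of size $\delta N^2$, are supported in $b-8\theta\le x\le b-3\theta$, and satisfy $\ell_j\cdot\p q_j=0$.
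\end{lemma}

\begin{proof}
\emph{Regularization.} Put $\La_2=\La_1\La^\epsilon$ and $\mathcal J=(1-\La_2^{-2}\Delta_{\R^4})^{-s}$, where the integer $s$ is large in terms of $\epsilon$ and the exponent of $\delta$. The kernel of $\mathcal J$ is negligible at distance $\ge\theta$ from the diagonal. The Leibniz rule gives
\begin{equation}\label{comm}
\mathcal J(gu)=\sum_{|\gamma|\le2s}T_\gamma(g_\gamma\mathcal Ju),\qquad T_\gamma=(\La_2^{-1}\p)^\gamma\mathcal J,
\end{equation}
where each $g_\gamma$ is a linear combination of the $(\La_2^{-1}\p)^\beta g$. The $T_\gamma$ are uniformly bounded on Sobolev spaces.

Extend $\phi$ from $3\Omega$ to a compactly supported function. For fixed $\tau$, conjugation by $e^{\tau\phi}$ changes $1-\La_2^{-2}\Delta$ by $o(1)$, as an operator from the semiclassical space $H^2$ to $L^2$. Thus the $T_\gamma$ are bounded on $e^{-\tau\phi}L^2$ by a constant independent of $\tau$, once $\La$ is large.

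\emph{An estimate for test fields.} Let $Z\in C_0^\infty(\Omega)$ be a tangential $1$-form and put $X=D_AZ$. Then $\p_xZ_\beta=X_{x\beta}-[A_x,Z_\beta]$. Moreover $D_AX=[F_A,Z]$, and $D_A^*X$ differs from $L_AZ$ by a term bilinear in $F_A$ and $Z$. Hence
\[
\Box X=-D_AL_AZ+\sum_{|\beta|\le1}g^\beta\p^\beta(Z,X),
\]
where the $g^\beta$ are polynomials in $A,\p A,\p^2A$ without constant term. Choose $\psi\in C_0^\infty(3\Omega)$ equal to one on $2\Omega$. Choose $\chi_0(x)$ equal to one for $x\ge b-8\theta$ and to zero for $x\le b-9\theta$. Put
\[
Y=(Y_1,Y_2)=\psi\mathcal J(Z,X),\qquad \mathcal R=\|\mathcal J(\chi_0L_AZ)\|_{H^2}+\La^{-1}\|Z\|_{H^2}.
\]
Apply $\psi\mathcal J$ to the transport and wave equations and use \eqref{comm}. In $x>b-7\theta$, the terms containing derivatives of $\psi$ are $\lesssim\mathcal R$ in $H^2$, and the term containing $L_AZ$ is $\lesssim\mathcal R$ in $H^1$. The remaining variable coefficients are bounded in $C^4$ and supported in $x\ge b$. For $a\le b$, they and their first two derivatives are therefore $O(r^2)$.

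Let $n\in\{1,2\}$ and $b-7\theta\le a\le b$. Apply the first estimate of Lemma \ref{carl} to $\p^\alpha Y_2$ for $|\alpha|<n$, and the second to $\p^\alpha Y_1$ for $|\alpha|\le n$. All coupling terms are bounded by $C_s\sum_{|\alpha|\le n}\|e^{\tau\phi}r^{3/2}\p^\alpha Y\|$. They are absorbed for a fixed large $\tau$, and we obtain
\[
\|Y\|^2_{H^n(x>a+\theta)}\lesssim\mathcal R^2+\sum_{|\alpha|<n}\sum_{\eta^2\ge1}\eta^2|\widehat{\p^\alpha Y_2}(\eta,a)|^2.
\]
For any $u$ and any cut-off $\chi(x)\ge0$, integration by parts gives
\[
\eta^2\int\chi|\hat u|^2dx\le\int\big(\chi|\hat u||\widehat{\Box u}|+\tfrac12|\chi''||\hat u|^2\big)dx.
\]
Also $\Box Y_2$ is $\lesssim\mathcal R$ in $H^1(b-7\theta<x<b-\theta)$, because this layer is at distance $\theta$ from $\supp A$. Average over $a\in[b-3\theta,b-2\theta]$ for $n=2$, and over $a\in[b-6\theta,b-5\theta]$ for $n=1$. With $I=(b-7\theta,b-4\theta)$, this yields
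\begin{equation}\label{apriori}
\|Y\|_{H^2(x>b-\theta)}\lesssim\mathcal R+\|Y\|_{H^1(x>b-4\theta)}\lesssim\mathcal R+\|\Pi Y_2\|_{L^2(x\in I)}.
\end{equation}

\emph{The spacelike modes.} For $x\in I$ we have $Y_2=dY_1$ and $L_0Y_1=\psi\mathcal J(\chi_0L_AZ)$, up to negligible multiples of $\|Z\|_{H^2}$. Put $R=\La^c$. The modes $|\eta|>R$ contribute $\lesssim R^{-1}\|Z\|_{H^2}$ to \eqref{apriori}.

For spacelike $\eta$ with $|\eta|\le R$, let $\ell_\pm$ be the two tangential null vectors orthogonal to $\eta$ with time component one. Since $|\ell_+\cdot\ell_-|\ge2R^{-2}$, the basis $\ell_+,\ell_-,\eta,\p_x$ has condition number $\lesssim R^C$. In this basis the non-zero components of $\widehat{dY_1}$ are
\[
\p_x\hat Y_1\cdot\ell_\pm,\qquad i\eta^2\,\hat Y_1\cdot\ell_\pm,\qquad\p_x\hat Y_1\cdot\eta=-i\widehat{(L_0Y_1)_x}.
\]
As $\|Y_1-Z\|_{H^1}\lesssim\mathcal R$, we conclude that
\begin{equation}\label{obs}
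\|Y\|_{H^2(x>b-\theta)}\lesssim R^C\Big(\mathcal R+\sum_{\eta,\pm}\|\hat Z(\eta,\cdot)\cdot\ell_\pm\|_{H^1(I)}\Big)+R^{-1}\|Z\|_{H^2},
\end{equation}
with $C$ absolute. Fix $c$ so that $R^{C+5}\le N$.

\emph{Duality.} A cube has an extension operator that is bounded on all Sobolev spaces simultaneously \cite{Ry}. The extension $\tilde f$ of $f$ satisfies
\[
\|\mathcal J^{-1}\tilde f\|_{H^{-2}}\lesssim\delta+(\La_1/\La_2)^{2s}\lesssim\delta.
\]
We have $\langle f,Z\rangle=\langle\tilde f,\chi Z\rangle$ for a cut-off $\chi$ supported in $2\Omega\cap\{x>b-\theta\}$. By \eqref{comm}, $|\langle f,Z\rangle|\lesssim\delta\|Y\|_{H^2(x>b-\theta)}$. The Hahn--Banach theorem, \eqref{obs} and the symmetry of $L_A$ now give
\[
\Big\|f+(L_A\chi_0\mathcal Jw_0)^T+\Re\sum_{\eta,\pm}p_{\eta,\pm}(x)e^{i\eta\cdot y}\ell_\pm\Big\|_{H^{-2}(\Omega)}\lesssim\delta/R.
\]
Here $\|w_0\|_{H^{-2}}$ and $\|p_{\eta,\pm}\|_{H^{-1}}$ are $\lesssim\delta R^C$, and $\supp p_{\eta,\pm}\subset\bar I$.

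Mollify the $p_{\eta,\pm}$ at scale $1/N$. The error is $\lesssim\delta R^{C+3}/N$ in $H^{-2}$, and we obtain the $q_j$. To obtain $w$, cut $\chi_0\mathcal Jw_0$ off near $\bar\Omega$, truncate it at frequency $\La_2\La^\epsilon$, and cut it off again. On $\Omega$ this changes it by $\lesssim\delta\La^{C-2s\epsilon}$ in $C^2$, which is acceptable for large $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{field}]
Consider the situation of Lemma \ref{lin}, with $\delta\le\La^{-E}$. Since $\g=[\g,\g]$, we may split the terms so that $q_j=p_j[H_j,H_j']$, with $p_j$ scalar and $H_j,H_j'$ in a fixed finite set. Let $\chi(x)$ be supported in $(b-9\theta,b-2\theta)$ and equal one on the supports of the $p_j$. Put $\lambda_j=j\La^{1/2}$.

Let $v_j$ be a beam with carrier $\lambda_j\ell_j$, polarization $dx$, and leading term
\[
\lambda_j^{-1/2}\big(\delta^{1/2}\chi H_j\cos(\lambda_j\ell_j\cdot y)+\delta^{-1/2}p_jH_j'\sin(\lambda_j\ell_j\cdot y)\big)dx.
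\]
Put $v=\sum v_j$. Since $A=0$ on $\supp v$, we have in $\Omega$
\[
\E(A+v+w)=\E(A)+L_Aw+\mathcal Q(v)+O(\delta^{3/2}\La^C),
\]
where $\mathcal Q(v)_\beta=[v^\alpha,\p_\beta v_\alpha]-[v^\alpha,\p_\alpha v_\beta]-\p^\alpha[v_\alpha,v_\beta]$.

The leading non-oscillating part of $\mathcal Q(v)$ is $\sum q_j\ell_j$. Every other term either contains a correction from Lemma \ref{beam}, or has a derivative on an amplitude, or oscillates in $t$ with frequency at least $\La^{1/2}$. Their sum is $\lesssim\delta N^{10}\La^{-1/2}$ in $H^{-1}(\Omega)$. Thus, for large $E$, adding $v+w$ reduces the bound on $\|\E^T\|_{H^{-2}(\Omega)}$ from $\delta$ to $\delta\La^{-c}$. The added field is $\La_1\La^{2\epsilon}$-smooth of size $\delta^{1/4}$.

Given $n$, repeat this step $n$ times, with $\epsilon=1/(2n)$ and with $\theta/(10n)$ in place of $\theta$. The diagonal argument and interpolation make $\E(A+V)^T$ negligible. The normal component is then negligible too, since it vanishes for $x<0$ and $\dv_{A+V}\E(A+V)=0$ is an ordinary differential equation for it.
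\end{proof}

\section{Reduction to a kernel on a hyperplane}\label{s:plane}

From now on $\mu=\La^{10}$. In this section $B_1,B_2$ are temperate connections, bounded in $C^{10}$ and supported in $x\ge b$, and $\E(B_i)$ is negligible in $\Omega$. We assume that $e=K_{B_1}-K_{B_2}$ has a $\mu$-smooth kernel of size $\delta$ on $\O_{b-2\theta}\times\O_{b-2\theta}$. The $2$-forms $M,M'$ are $\mu$-smooth of size one and supported in $\O_{b-8\theta}$.

All identities are modulo negligible terms. Only points in the future of $\supp M$ and in the past of $\supp M'$ matter, and these lie in the diamond $|t|+|\mathbf x|<\frac12+b-8\theta$.

The first lemma says that a field added to both connections hardly changes $e$, even if it is much larger than $e$.

\begin{lemma}\label{common}
Let $U$ be temperate and supported in $b-6\theta\le x\le b-4\theta$. Suppose that $\|U\|_{C^{10}}\le1$ and that $\E(U)$ is negligible in $\Omega$. Then
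\[
|\langle M',(K_{B_1+U}-K_{B_2+U}-e)M\rangle|\lesssim\delta\mu^C\|U\|_{C^{10}}.
\]
\end{lemma}

\begin{proof}
The operator $\mathcal U=L_{B_i+U}-L_{B_i}$ does not depend on $i$. Put $W=G_{B_1+U}d^*M$. The current $L_{B_1}W=d^*M-\mathcal UW$ is divergence free and supported in $x\le b-4\theta$. It therefore equals $d^*\tilde M$, with $|\tilde M-M|\lesssim\mu^C\|U\|_{C^{10}}$.

Write $e\tilde M=dX$ by integration in $t$. By \eqref{ward}, the fields $W-X$ and $G_{B_2}d^*\tilde M$ have the same exterior derivative in $x<b$. Adding a field $D_{B_2}\alpha$ to the second, we find $W_2$ with $L_{B_2}W_2=d^*\tilde M$ and with $W_2=W-X$ in $x\le b-3\theta$. Then $L_{B_2+U}W_2=d^*M-\mathcal UX$. By \eqref{ward} again,
\[
(K_{B_1+U}-K_{B_2+U})M=e\tilde M-dG_{B_2+U}\,\mathcal UX\quad\text{in }\O_{b-8\theta}.
\]
The estimate follows.
\end{proof}

Let $\Sigma$ be the hyperplane $x=a$, where $a=b-5\theta$.

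\begin{lemma}\label{layer}
Let $A$ be $\La$-regular and supported in $x\ge b$, with $\E(A)$ negligible in $\Omega$. There is a kernel $\kappa$, acting on $\g$-valued $2$-forms on $\Sigma\cap\Omega$ and independent of $M,M'$, such that
\begin{equation}\label{kappa}
\langle M',eM\rangle=\iint_{\Sigma\times\Sigma}\langle dW'(y),\kappa(y,y')dW(y')\rangle\,dy\,dy'
\end{equation}
for $W=G_Ad^*M$ and $W'=G_A'd^*M'$. It is compactly supported and $\mu$-smooth of size $\delta\mu^C$. On its support, $y-y'$ is future directed and $(y-y')^2\le-\theta^2$.
\end{lemma}

\begin{proof}
The kernel $e(z,z')$ is closed and coclosed in each variable. It vanishes unless a causal curve from $z'$ to $z$ meets $x\ge b$. Integrating forward in $t$ and backward in $t'$, we write $e=(d\otimes d)e_0$, where $e_0$ has the same support property and is annihilated by $L_0$ in each variable.

Let $\chi(x)$ equal one for $x\le b-4\theta$ and zero for $x\ge b-3\theta$. Put $e_1=(L_0\chi\otimes L_0\chi)e_0$. In each variable, $e_1$ is divergence free and supported in $b-4\theta\le x\le b-3\theta$. Integration by parts gives
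\[
\langle W'\otimes W,e_1\rangle=\langle d^*M'\otimes d^*M,e_0\rangle=\langle M',eM\rangle.
\]

It remains to move these currents to $\Sigma$, which we do by the method of images. Let $\varrho$ be the reflection in $\Sigma$, and put $A^\sharp=A+\varrho^*A$. For $j=e_1(\cdot,z')$ let $Z=G_{A^\sharp}(j-\varrho^*j)$. This field is odd, so its pull-back to $\Sigma$ vanishes, and $L_AZ=j$ in $x>a$. Folding a causal curve into $x\ge a$ keeps it causal, so only values of $A$ in the diamond are used here.

Since $L_AW'=0$ in $x>a$, Green's formula gives
\[
\langle W',j\rangle=\int_\Sigma\langle W',\iota_{\p_x}dZ\rangle\,dy.
\]
The tangential current $\iota_{\p_x}dZ$ is divergence free on $\Sigma$, by the normal component of $L_0Z=0$. Writing it as $d^*$ of a $2$-form on $\Sigma$, we express $\langle W',j\rangle$ through $dW'|_\Sigma$.

Do the same in the second variable with time reversed, and cut off outside the diamond. This proves \eqref{kappa}. All the operations are causal and preserve $\mu$-smoothness. Finally, on the support of $\kappa$ there is a causal curve from $y'$ to $y$ that reaches $x\ge b$, which gives the last claim.
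\end{proof}

\section{Perturbing the response with circuits}\label{s:circ}

We use the parameters
\[
Q=\mu^{n_1},\qquad\nu=Q^{n_2},\qquad\varepsilon=\nu^{-n_3},\qquad S=\lceil e^{1/\theta}\rceil.
\]
The exponents $n_1,n_2,n_3\ge20$ will be chosen large, in this order. Exponents $C$ on $\mu,Q,\nu$ are absolute. Note that $S\lesssim1$, although $S$ exceeds every power of $1/\theta$.

\subsection{The carriers}

In $\R^{1+2}$ put $\ell=(1,1,0)$ and
\[
v(s)=\tfrac12(1,-1,0)+s(0,0,1)+\tfrac12s^2\ell.
\]
Then $\ell\cdot v(s)=-1$ and $v(s)\cdot v(s')=-\frac12(s-s')^2$. The function $u=-\ell\cdot y$ is non-decreasing along future causal curves.

Let $(y_3,y_0)$ be a pair of points as in the support of $\kappa$. Write
\[
y_3-y_0=T\big(v(s)+\tfrac12\sigma^2\ell\big),\qquad \mathbf n(r)=v(s+\sigma r).
\]
Here $T\ge c\theta^2$, and $|s|,\sigma,\sigma^{-1}\le\theta^{-C}$. Choose $r_1\in\{-2,-3\}$, $r_2=0$ and $r_3\in\{2,3\}$. The numbers
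\[
T_1=\frac{T}{r_1(r_1-r_3)},\qquad T_3=\frac{T}{r_3(r_3-r_1)},\qquad T_2=T-T_1-T_3
\]
are at least $T/18$. The points $y_i=y_{i-1}+T_i\mathbf n(r_i)$ form a broken light ray from $y_0$ to $y_3$.

We call $(y_0,y_3,r_1,r_3)$ a \emph{type}. At most $\theta^{-C}$ types will be used. We number them, and give the $j$th type the frequency
\begin{equation}\label{lac}
\lambda=\nu\exp(j/\theta^2).
\end{equation}
Thus $\nu\le\lambda\lesssim\nu$ by \eqref{theta}, while the ratio of two such frequencies exceeds every power of $S$.

The vectors $\zeta_i=\lambda\mathbf n(r_i)$, $i=1,2,3$, form a basis. Let $\alpha_m$, $m=1,2,3$, be the Lagrange polynomials for the nodes $mS$, so that $\mathbf n(r)=\sum\alpha_m(r)\mathbf n(mS)$. A type has ten null carriers, divided among four \emph{stations}:
\[
\begin{array}{c|c|c}
\text{station}&\text{carriers}&\text{their sum}\\ \hline
0&\lambda\alpha_m(r_1)\mathbf n(mS),\quad m=1,2,3&\zeta_1\\[3pt]
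i=1,2&\pm\lambda\frac{r_{i+1}-r_i}{2S}\,\mathbf n\big(\frac{r_i+r_{i+1}}2\pm S\big)&\zeta_{i+1}-\zeta_i\\[3pt]
3&-\lambda\alpha_m(r_3)\mathbf n(mS),\quad m=1,2,3&-\zeta_3
\end{array}
\]
Each carrier $\xi$ is a multiple of a vector $\hat\xi=\ell+O(\theta^{-C}/S)$. The carriers of one station are linearly independent.

\begin{lemma}\label{arith}
Let $Z$ be an integer combination, with bounded coefficients, of the carriers of one type.
\begin{itemize}
\item[(i)] We have $|Z|\le S^C\lambda$ and $|\ell\cdot Z|\le C\lambda$. Either $Z=0$ or $|Z|\ge S^{-C}\lambda$. Either $Z^2=0$ or $|Z^2|\ge S^{-C}\lambda^2$.
\item[(ii)] If only one station is involved and $|Z|\le S^{1/2}\lambda$, then all coefficients are equal. In particular $Z^2\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\mathbf n(r)=\mathbf n_0+r\mathbf n_1+r^2\mathbf n_2$ and $Z=\lambda\sum z_j\mathbf n_j$. Then $8S^2z_j\in\mathbb Z$, $z_0$ is bounded, $\ell\cdot Z=-\lambda z_0$, and $Z^2=\lambda^2\sigma^2(z_1^2-z_0z_2)$. This proves (i).

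At stations $1$ and $2$, unequal coefficients give $|z_2|\ge cS$. At stations $0$ and $3$ we have $\alpha=\alpha^0+O(1/S)$, where $\alpha^0=(3,-3,1)$. If the coefficients $p_m$ are not all equal, one of the integers $\sum p_m\alpha^0_mm$ and $\sum p_m\alpha^0_mm^2$ is non-zero. Then $|z_1|+|z_2|\ge cS$. In both cases $|Z|\ge\theta^CS\lambda$. Finally, the four sums in the table are null or spacelike.
\end{proof}

\subsection{Circuits}

Fix a bump function $\beta\ge0$ that is supported in $(-1,1)$ and equals one near zero. A \emph{circuit} is specified by a type, a level $x_0$, tangential vectors $\eta,\eta'$ of length $\lesssim\mu$, bounded elements $H_0,\dots,H_3\in\g$, and $c_0\in\C$ with $|c_0|\le\varepsilon$.

For each carrier $\xi$ choose a tangential $\eta_\xi$ with $\eta_\xi\cdot\xi=0$ and $|\eta_\xi|\lesssim\mu$. We require that these vectors add up to $\eta'$ at station $0$, add up to $\eta$ at station $3$, and vanish at the other stations. This is possible because the carriers of a station make angles of at least $S^{-C}$.

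To a carrier $\xi$ of station $i$ we attach the beam with polarization $dx$ and amplitude
\[
\varepsilon\,\beta\big(Q(x-x_0)\big)\,\beta\big(\theta^{-3}\hat\xi\cdot(y-y_i)\big)\,e^{i\eta_\xi\cdot y}H_i.
\]
For one beam of station $1$, called the \emph{signal}, we replace $\varepsilon$ by $c_0$. The other nine beams are the \emph{pumps}.

The four stations occupy disjoint, increasing ranges of $u$, separated by at least $c\theta^2$. Levels of different circuits will differ by at least $10/Q$. Beams that overlap therefore belong to one station of one circuit, and they commute. Consequently any sum of these beams solves the Yang--Mills equations in $\Omega$ with negligible error.

For the rest of this section $A_1,A_2$ are $\La$-regular and supported in $x\ge b$. We consider a family of circuits in $b'\le x\le b-\theta$. We write $U$ for the sum of the pumps and $V$ for the sum of the signals.

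\subsection{Absence of high frequency reflections}

\begin{lemma}\label{smooth}
The kernel of $G_{A_1+U+V}-G_{A_2+U-V}$ is $\mu$-smooth where both points satisfy $x\le b'-\theta$.
\end{lemma}

\begin{proof}
We apply the operators to $\chi e^{ik\cdot z}$, where $\chi$ is supported in $x\le b'-\theta/2$, and observe in the same region. The proof of Lemma \ref{reflect}, applied to the full connections, disposes of all $k$ beyond a fixed power of $\La$.

Put $\mathcal V=P_0-P_{U\pm V}$ and expand
\begin{equation}\label{dyson}
G_{A_i+U\pm V}=\sum_n(G_{A_i}\mathcal V)^nG_{A_i},\qquad G_{A_i}=G_0+R_i.
\end{equation}
Each factor $G_{A_i}\mathcal V$ has norm $\lesssim\varepsilon\nu$ on $H^1$. So for any given polynomial accuracy, boundedly many $n$ suffice. The kernels of the $R_i$ are $\mu$-smooth at all points involved, by Lemma \ref{reflect}.

Split each beam into two conjugate packets. Then $\mathcal V$ is a sum of \emph{vertices}, that is, differential operators whose coefficients contain one or two such packets. A vertex adds the corresponding signed carriers to the frequency of a packet. In particular $k_x$ never changes. We obtain polynomially many \emph{chains} of vertices and operators $G_0,R_i$. To estimate them uniformly we consider an arbitrary sequence of chains and frequencies, and pass to subsequences freely.

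Consider a part of a chain in which only $G_0$ occurs and the frequency is $\gg Q^2$. By Lemma \ref{packet}, its support follows a broken light ray. The ray moves when the frequency is resonant, stays at the same point otherwise, and lies in the supports of the relevant beams at each vertex.

\smallskip
\emph{Case 1: $|k|\gg Q^2$.} We claim that every chain other than the single factor $G_0$ is negligible in the observation region. An initial factor $R_i$ gives a negligible term. Otherwise the first ray must travel a distance $\theta/2$ to the right, so $m=|k_x|\ge c\theta|k|$. All later factors $R_i$ then give negligible terms too. It remains to show that the broken ray cannot return.

Consider consecutive resonant frequencies $p$ and $p+Z$. The vertices between them lie at one point, so $Z$ comes from one station, of a type with frequency $\lambda$. Call the type \emph{high}, \emph{active} or \emph{low} according as $\log(\lambda/m)/\log S$ tends to $+\infty$, stays bounded, or tends to $-\infty$. By \eqref{lac}, at most one type is active.

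We show by induction that $|p|\le S^Cm$, and that $Z=0$ for high types. Resonance gives
\[
|Z^2+2p\cdot Z|\lesssim(|p|+|Z|)Q.
\]
For a high type, Lemma \ref{arith}(i) forces $Z^2=0$. If $Z\ne0$, then, as $Z$ is tangential and $p$ is almost null,
\[
|p\cdot Z|\ge c|Z|m^2/|p|\gg|Z|Q.
\]
This is a contradiction. For the other types $|Z|\le S^Cm$, which completes the induction. Low types contribute only $O(S^{-\infty}m)$.

Call a leg of frequency $p$ \emph{paraxial} if $|\ell\cdot p|\le S^{-1/4}|p|$. A paraxial leg changes $u$ and $x$ by $O(S^{-1/8})$. In particular the first leg is not paraxial.

Let $p,p'$ be the frequencies of consecutive non-paraxial legs. Between them $u$ hardly changes, so the ray meets at most one station of the active type, although possibly in several circuits. Thus $p'-p=Z+O(S^{-\infty}m)$, where $Z$ is zero or comes from that station. Suppose that $p$ and $p'$ have opposite time orientations. Their tangential parts are timelike with squares at most $-m^2/2$, so
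\begin{equation}\label{flip}
(p'-p)^2\le-2m^2.
\end{equation}
In particular $Z\ne0$. Also $|\ell\cdot p|+|\ell\cdot p'|=|\ell\cdot(p'-p)|\le C\lambda$, whence $|Z|\le CS^{1/4}\lambda$. Lemma \ref{arith}(ii) gives $Z^2\ge0$, contradicting \eqref{flip}.

All non-paraxial legs therefore have the same time orientation and the same $k_x$, so they all move to the right. The paraxial legs move by much less than $\theta$ in $x$. The ray does not return.

\smallskip
\emph{Case 2: $|k|\lesssim Q^2$.} Write the current frequency as $k+Z$. An \emph{excursion} is a part of the chain that runs from a stage with $Z=0$, through at least one vertex, to the next such stage.

Suppose that $Z\ne0$ comes from one circuit. Then $|Z|\gtrsim\nu$, and a factor $R_i$ gives a negligible term. By Lemma \ref{arith}(i), $k+Z$ is resonant only if
\begin{equation}\label{filter}
Z^2=0,\qquad|Z\cdot k|\lesssim|Z|\mu.
\end{equation}
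The corresponding leg changes $x$ by $\lesssim Q^2/\nu\ll1/Q$. By induction, the ray stays in one circuit until $Z$ returns to zero. In particular a chain that reaches the observation region ends with $Z=0$.

During an excursion the stations are visited in increasing order, since $u$ is non-decreasing. A leg joining two stations changes $u$ by at least $c\theta^2$, so its $Z$ satisfies $|Z|\le\theta^{-C}\lambda$. By Lemma \ref{arith}(ii), station $i$ contributes an integer multiple $p_i$ of the sum of its carriers. The total is zero, and the $\zeta_i$ are independent. Hence
\begin{equation}\label{loop}
p_0=p_1=p_2=p_3.
\end{equation}
If the signal occurs an odd number of times in the excursion, this common value is odd. All four stations are then visited, and the three connecting legs have $Z=p_0\zeta_i$. By \eqref{filter} we obtain $|k^T|\lesssim\mu$. The same bound holds if the chain contains a factor $R_i$ and is not negligible.

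The remaining chains contain no $R_i$ and an even number of signals. They cancel in the difference of the two expansions.

\smallskip
We have shown that the difference is negligible unless $|k^T|\lesssim\mu$. If in addition $|k_x|\gg\mu$, it is again negligible, because Lemma \ref{packet}(i), applied to the amplitude $\chi$, gives an asymptotic solution supported in $\supp\chi$. If $|k|\lesssim\mu$, the difference is $(\mu,Q)$-smooth in the observation region. It solves the free wave equation there, so it is $\mu$-smooth in $x$ as well. Summing the Fourier series proves the lemma.
\end{proof}

\subsection{The leading interaction}

For a $1$-form $W$ put
\[
I_mW(z)=\int_{-\infty}^0W\big(z+s\mathbf n(mS)\big)\cdot\mathbf n(mS)\,ds,
\]
and define
\[
\mathcal S_r=(r-S)I_1-2(r-2S)I_2+(r-3S)I_3.
\]
Define $\mathcal S_r'$ in the same way, with integrals over $s>0$. For two distinct values of $r$, the coefficient vectors span the plane of vectors with sum zero. Moreover
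\begin{equation}\label{curv}
dW\big(\mathbf n(mS),\mathbf n(lS)\big)=(\mathbf n(mS)\cdot\p)(\mathbf n(lS)\cdot\p)(I_l-I_m)W.
\end{equation}
Hence $\mathcal S_rW$ is a causal integral of $dW$. Conversely, the tangential part of $dW$ is obtained from $\mathcal S_{-2}W$ and $\mathcal S_{-3}W$ by tangential second order operators with constant coefficients $\lesssim1$. The same holds for $\mathcal S_2'$ and $\mathcal S_3'$.

\begin{lemma}\label{lead}
Fix a circuit with signal $V_0$. Let $B$ be the sum of $A_i$, all the pumps, and any of the other signals with either sign. Let $M,M'$ be real, $\mu$-smooth of size one, and supported in $\O_{b'-\theta}$. Put $W=G_{A_i}d^*M$ and $W'=G_{A_i}'d^*M'$. Then the derivative of $\langle M',K_BM\rangle$ in the direction $V_0$ is
\begin{equation}\label{mainterm}
\begin{split}
\Re\Big(c_0\varepsilon^9\gamma\iiint&\beta\big(Q(x-x_0)\big)^{10}\,\omega(y,y')\,e^{i\eta\cdot y+i\eta'\cdot y'}\\
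&\times\big\langle\mathcal S'_{r_3}W'(y,x),\mathcal H\,\mathcal S_{r_1}W(y',x)\big\rangle\,dy\,dy'dx\Big),
\end{split}
\end{equation}
up to a negligible term and an error $\lesssim|c_0|\varepsilon^9\nu^{-3}(Q^C/\nu+\varepsilon\nu^C)$. Here
\[
\mathcal H=\ad_{H_3}^3\ad_{H_2}^2\ad_{H_1}^2\ad_{H_0}^3.
\]
The constant $\gamma$ and the bounded function $\omega$ depend only on the type. We have $\nu^{-3}\lesssim|\gamma|\lesssim\nu^{-3}$. The function $\omega$ equals one within distance $\theta^C$ of $(y_3,y_0)$, and vanishes unless $y-y'$ is future causal.
\end{lemma}

\begin{proof}
Expand as in \eqref{dyson}. By \eqref{loop}, the excursion containing $V_0$ has $p_i=\pm1$, so it contains each of the nine pumps. Chains with fewer than ten beams are therefore negligible. Those with more than ten contribute $\lesssim|c_0|\varepsilon^{10}\nu^C$. In the remaining chains each beam of the circuit occurs once, and the stations occur in order. The two signs of $p_i$ give conjugate terms, and we take $p_i=1$.

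We compute to leading order in $\lambda$, with relative errors $\lesssim Q^C/\nu$. At a station the connection is then $fH\,dx$. Put $h=\ad_H$, and split a linear wave into its normal component $\varphi$ and its tangential part $w$. By \eqref{defP}, the leading equations are
\begin{equation}\label{red}
-\Box\varphi=f^2h^2\varphi-2h\,\nabla^Tf\cdot w,\qquad-\Box w=f^2h^2w+2h\,(\nabla^Tf)\varphi.
\end{equation}

First consider a wave of null frequency $p$ that meets two carriers $\xi,\xi'$, where $p'=p+\xi+\xi'$ is null. Put $a=p\cdot\xi$, $a'=p\cdot\xi'$ and $g=\xi\cdot\xi'$. Then $a+a'+g=0$. In our applications the three directions are distinct, so these numbers are non-zero and the intermediate frequencies are non-resonant.

If $\varphi$ has amplitude one, the intermediate waves $w$ have amplitudes $ih\xi/a$ and $ih\xi'/a'$. The resulting source for $\varphi$ at frequency $p'$ is
\begin{equation}\label{pair}
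2h^2\Big(1+\frac ga+\frac g{a'}\Big)=-\frac{a^2+a'^2+g^2}{aa'g}\,g\,h^2.
\end{equation}
The scalar factor is not zero. If instead $w$ has amplitude $p$, both intermediate waves have amplitude $-ih$, and the source for $w$ is $2h^2p'$. So longitudinal waves remain longitudinal.

Now follow the chain. The first beam, with carrier $\xi_m$, produces a resonant wave of frequency $\xi_m$. By \eqref{red} and the transport equation, the normal component of this wave is $hI_mW$ times the amplitude of the beam, and its tangential part is longitudinal. Four pair interactions follow, each followed by transport along a light ray:
\[
\xi_m\longrightarrow\zeta_1\longrightarrow\zeta_2\longrightarrow\zeta_3\longrightarrow-\xi_l'.
\]
Here $\xi_l'$ is a carrier of station $3$. The last beam, with carrier $\xi_l'$, turns the normal component into a slow current parallel to $\xi_l'$. It annihilates the longitudinal part, since $\xi_l'^2=0$. Pairing the current with $W'$ gives the integral of $W'$ along the future ray in that direction.

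The first step has order $\lambda^0$, each pair with its transport has order $\lambda^{-1}$, and the last step has order $\lambda$. The only other chains combine the first two beams, or the last two, in one quadratic vertex. They are smaller by a factor $\lambda^{-1}$.

At station $0$, the set $\{a,a',g\}$ in \eqref{pair} consists of the three mutual products of the carriers, whatever $m$ is. The weight of $I_m$ is thus proportional to the product of the other two carriers. From the table,
\[
(\xi_2\cdot\xi_3,\ \xi_1\cdot\xi_3,\ \xi_1\cdot\xi_2)\ \propto\ \big(r_1-S,\ -2(r_1-2S),\ r_1-3S\big).
\]
Summing over $m$ gives $\mathcal S_{r_1}W$. In the same way station $3$ gives $\mathcal S'_{r_3}W'$.

The three middle transports integrate over $y=y'+\sum s_i\mathbf n(r_i)$ with $s_i>0$, and we use $y$ as the variable of integration. The function $\omega$ is the product of the ten tangential cut-offs, evaluated at the corners of this broken ray. The corners are linear functions of $(y,y')$ of norm at most $\theta^{-C}$. Apart from the powers of $\lambda$ already counted, all constants lie between $S^{-C}$ and $S^C$ in modulus.
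\end{proof}

\begin{lemma}\label{colour}
The operators $\mathcal H$ span $\operatorname{End}(\g)$.
\end{lemma}

\begin{proof}
By polarization we may take the $H_i$ in the simple Lie algebra $\g_\C$. If $X$ lies in the orbit of a highest root vector, then $\ad_X^2$ is a non-zero multiple of $\langle X,\cdot\rangle X$. For two such elements, $\ad_X^2\ad_{X'}^2$ is a non-zero multiple of $\langle X,X'\rangle\langle X',\cdot\rangle X$. The orbit spans $\g_\C$, and the pairs with $\langle X,X'\rangle\ne0$ are dense in its square. So the two middle factors span all endomorphisms.

For real $H$, the operator $\ad_H^3$ has the same image and kernel as $\ad_H$. These images span $\g$, and the kernels have trivial intersection. The outer factors therefore do not reduce the span.
\end{proof}

\section{Completion of the construction}\label{s:end}

\subsection{Correction of the response}

\begin{proposition}\label{resp}
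There is an absolute $C_0$ with the following property. Let $A_1,A_2$ be $\La$-regular and supported in $x\ge b$, where $\theta\le b\le\frac14$. Suppose that the $\E(A_i)$ are negligible in $\Omega$ and that
\[
\|K_{A_1}-K_{A_2}\|_b\le\delta=\La^{-E},
\]
where $E$ exceeds an absolute constant. Then there are $V_1,V_2$, which are $\La^{C_0}$-smooth of size $\delta^{1/20}$ and supported in $\frac32\Omega\cap\{b-\theta\le x<b\}$, such that $\E(A_i+V_i)|_\Omega$ and $\|K_{A_1+V_1}-K_{A_2+V_2}\|_{b-\theta}$ are negligible.
\end{proposition}

\begin{proof}
Take $\varepsilon=\delta^{1/20}$, so that $n_3$ is large when $E$ is. We add layers of circuits one at a time. Let $B_1,B_2$ be the connections after $l$ layers, and put $b_l=b-10l\theta$. We prove by induction that they are supported in $x\ge b_l$ and that
\[
\|K_{B_1}-K_{B_2}\|_{b_l}\lesssim\delta_l:=\delta\La^{-l}.
\]
Taking $n$ layers, with $\theta/(10n)$ in place of $\theta$, and using the diagonal argument then proves the proposition.

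By Lemma \ref{smooth} and Fourier series, $e=K_{B_1}-K_{B_2}$ is $\mu$-smooth of size $\delta_l\mu^C$ on $\O_{b_l-2\theta}\times\O_{b_l-2\theta}$. Apply Lemma \ref{layer} with $A=A_1$ and with $b_l$ in place of $b$. We obtain a kernel $\kappa$ on the hyperplane $x=a=b_l-5\theta$.

We decompose $\kappa$ in four steps.
\begin{itemize}
\item A partition of unity splits it into at most $\theta^{-C}$ pieces. Each piece is supported where $\omega=1$ for the four types belonging to some pair $(y_3,y_0)$.
\item By \eqref{curv} and integration by parts, each piece becomes a sum of four kernels acting on $\mathcal S'_{r_3}W'$ and $\mathcal S_{r_1}W$.
\item By Lemma \ref{colour}, we expand their values in a fixed basis of operators $\mathcal H$.
\item Each scalar coefficient equals $\omega$ times its Fourier series, which we truncate at $|\eta|,|\eta'|\lesssim\mu$.
\end{itemize}
This gives $\lesssim\mu^6$ terms. For each term we introduce a circuit. The levels are $a+10j/Q$, $j=1,2,\dots$, and the types receive new numbers in \eqref{lac}.

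Choose the coefficients $c_0$ so that the sum of the expressions \eqref{mainterm}, with $W$ and $W'$ evaluated at $x=a$, is $-\frac12$ times the right-hand side of \eqref{kappa}. Then
\[
|c_0|\lesssim\delta_l\mu^CQ\nu^3\varepsilon^{-9}\ll\varepsilon.
\]
Let $U$ and $V$ be the sums of the new pumps and of the new signals. The new connections are $B_1+U+V$ and $B_2+U-V$. Let $e'$ be the difference of their responses.

Let $M,M'$ be $\mu$-smooth of size one and supported in $\O_{b_l-8\theta}$. Expand $\langle M',e'M\rangle$ to first order in $V$. The constant term is $\langle M',eM\rangle$, up to the error in Lemma \ref{common}. The linear term is the sum of the contributions of the two connections, each given by Lemma \ref{lead}.

In these contributions, replacing $x$ by $a$ costs $\lesssim\delta_l\mu^C/Q$. Replacing $A_2$ by $A_1$ costs $\lesssim\delta_l\delta\mu^C$, because $\mathcal S_r$ and $\mathcal S_r'$ depend only on $dW$ and $dW'$. After these replacements the linear term cancels the constant term, by \eqref{kappa}. The quadratic remainder is $\lesssim\mu^C\|V\|_{C^1}^2\lesssim\delta_l\varepsilon^2\nu^C$. Altogether,
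\[
|\langle M',e'M\rangle|\lesssim\delta_l\big(\mu^C/Q+Q^C/\nu+\varepsilon\nu^C\big).
\]

By Lemma \ref{smooth}, $e'$ is again $\mu$-smooth. It is therefore enough to test it on cut-off exponentials of frequency $\lesssim\mu$, and the same bound holds for $\|e'\|_{b_{l+1}}$ with a larger absolute $C$. Choosing $n_1$, then $n_2$, and then $E$ large makes this bound $\lesssim\delta_l/\La$. These choices do not depend on $l$. All beams are $\nu$-smooth of size $\varepsilon$, so we may take $\La^{C_0}=\nu$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{half}]
Put $\theta(\La)=(\log\log\La)^{-2}$ and $C_1=2C_0+3$. Truncating a field $V$ smoothly at frequency $\La'$, and multiplying by a cut-off on a scale at least $1/\La'$, gives a field whose $C^j$ norm is at most $\Gamma_j\La'^j\|V\|_{C^0}$. The constants $\Gamma_j$ are fixed once and for all.

Call a pair $(A_1,A_2)$ \emph{$(\La,E,b)$-admissible} if it is supported in $2\Omega\cap\{x\ge b\}$ and
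\begin{gather*}
\|A_i\|_{C^{10+j}}\le\Gamma_{10+j}\La^j\quad\text{for all }j\ge0,\\
\|\E(A_i)\|_{C^0(\Omega)}\le\La^{-E},\qquad\|K_{A_1}-K_{A_2}\|_b\le\La^{-E}.
\end{gather*}\emph{Claim.} For each large $E$ there is $\La(E)$ with the following property. If $\La\ge\La(E)$ and $\theta(\La)\le b\le\frac14$, then every $(\La,E,b)$-admissible pair has corrections $V_1,V_2$, supported in $2\Omega\cap\{x\ge b-\theta(\La)\}$, with
\begin{equation}\label{incr}
\|V_i\|_{C^j}\le\Gamma_j\La^{-E/200}\La^{C_1j}\quad\text{for all }j.
\end{equation}
For the corrected pair both errors are at most $\La^{-C_1(E+1)}$, with $b-\theta(\La)$ in place of $b$.

If not, take a sequence of counterexamples with $\La\to\infty$, and let $\theta=\theta(\La)/3$. Proposition \ref{field} makes the errors in the field equations negligible. The new connections are $\La^2$-regular, and by \eqref{cont} their responses differ by at most $\La^{-E/5}$. Proposition \ref{resp}, applied with $\La^2$, makes this difference negligible too. The total corrections are $\La^{C_1-1}$-smooth of size $\La^{-E/100}$. Truncating them at frequency $\La^{C_1}$ and cutting off changes them negligibly and gives \eqref{incr}. This contradiction proves the claim.

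Next we construct the initial pair. Let $b_*$ be half the $x$-coordinate of $z_*$, and fix a large $E_*$. Let $A_2=0$. Let $A_1$ be a beam with a carrier of length $\La$ and amplitude $\La^{-E_*-2}\chi(x)H$. Here $H\ne0$, and $\chi$ is supported in $x>b_*$ and equals one near $2b_*$. For a suitable phase, $|F_{A_1}(z_*)|\ge c\La^{-E_*-1}$.

By \eqref{cont}, Proposition \ref{resp} applies to this pair, and it does not change the pair near $z_*$. Truncate the result at frequency $\La_0=\La^{C_1}$. For any given $E_0$ and all large $\La$, we obtain a $(\La_0,E_0,b_*/2)$-admissible pair with
\begin{equation}\label{gap}
|F_{A_1}(z_*)|-|F_{A_2}(z_*)|\ge\La^{-E_*-2}.
\end{equation}
It is small in the prescribed $C^k$ norm if $E_*$ is large.

Now apply the claim repeatedly, with $\La_{n+1}=\La_n^{C_1}$. Put $E_{n+1}=E_n+1$ if $\La_{n+1}\ge\La(E_n+1)$, and $E_{n+1}=E_n$ otherwise. Then $E_n\to\infty$. For large $E_0$, \eqref{incr} bounds the $n$th correction in $C^{10+j}$ by $\Gamma_{10+j}\La_n^{-1}\La_{n+1}^j$. The initial pair is likewise bounded by $\Gamma_{10+j}\La^{-1}\La_0^j$. Admissibility is therefore preserved. The total width of the layers is
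\[
\sum_n(\log\log\La_0+n\log C_1)^{-2},
\]
which is less than $b_*/2$ for large $\La$.

By \eqref{incr}, the pairs converge in $C^\infty$. The limits vanish for $x\le0$ and solve the Yang--Mills equations in $\Omega$. By \eqref{cont}, they have the same response on $\O_0$. If $E_0$ is large in terms of $E_*$ and $k$, the sum of all the corrections is $O(\La^{-2E_*})$ in $C^{k+1}$. Together with \eqref{gap}, this completes the proof.
\end{proof}

\subsection{Return to the Yang--Mills--Higgs system}\label{s:last}

\begin{proof}[Proof of Theorem \ref{main}]
The non-abelian ideal $\Ker\rho_*$ contains a simple ideal $\mathfrak k$ of $\g$. Choose a hyperplane parallel to the time axis that separates $z_*$ from $\bar\mho$. After a rotation, a translation and a dilation by $1/5$, this hyperplane is $x=0$, the set $\bar\mho$ lies in $\O_0$, and $\D$ lies in $|t|+|\mathbf x|<\frac12$. These maps preserve the pure Yang--Mills equations. Let $A_1,A_2$ be the $\mathfrak k$-valued connections given by Theorem \ref{half}.

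We have $\rho_*(\mathfrak k)=0$ and $[\mathfrak k,\mathfrak k^\perp]=0$, and $\mathbb J_\rho$ takes values in $\mathfrak k^\perp$. Hence, in the original coordinates, $(A_i,\Phi)$ solves \eqref{ymh}. The linearized system splits into the equation $L_{A_i}W=0$ for the $\mathfrak k$-component, and a system for the other components that does not involve $A_i$. It is enough to treat the $\mathfrak k$-component.

Let $W_1\in C^\infty(\D)$ vanish near $\p^-\D$, and suppose that $J=L_{A_1}W_1$ vanishes in $\D\setminus\mho$. Then $J$ is divergence free. Integration in $t$ gives $J=d^*M$ in $\D$, where $M\in C_0^\infty(\O_0)$ is supported in the future of the bottom vertex of $\D$. By \eqref{ward},
\[
dW_1=K_{A_1}M=K_{A_2}M=dG_{A_2}d^*M\quad\text{in }\D\cap\{x<0\}.
\]
Thus $W_1-G_{A_2}d^*M=d\alpha$ there, with $\alpha$ vanishing near $\p^-\D$. Let $\chi(x)$ be supported in $x<0$ and equal one near $\bar\mho$. Put
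\[
W_2=G_{A_2}d^*M+D_{A_2}(\chi\alpha).
\]
Then $W_2$ vanishes near $\p^-\D$, satisfies $L_{A_2}W_2=J$, and equals $W_1$ in $\mho$. Therefore $\mathcal D'_{(A_1,\Phi)}\subset\mathcal D'_{(A_2,\Phi)}$. The reverse inclusion follows by symmetry.
\end{proof}

\end{document}
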